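\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\og{\overline{g}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\fy{\mathfrak{y}}
\def\fz{\mathfrak{z}}
\def\dy{\mathrm{dy}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{The lower central series of an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

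\begin{document}
\begin{abstract}
We compute all quotients of the lower central series of an arbitrary finitely generated Coxeter group $W$. Their dimensions are given by a finite formula in terms of growth series. The groups which enter the formula are obtained from $W$ by passing to the $2$-parts of the labels and halving them. The same formula gives the augmentation quotients of $\ZZ W$, and we prove that the integral dimension subgroups of $W$ coincide with the terms of the lower central series.

The proof deforms the lower central series into the Zassenhaus filtration and uses the contractibility of the Davis complex. The right-angled case of the formula is equivalent to a conjecture of Vylegzhanin and Veryovkin.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a finite set, and let a \emph{label} $m_{ij}\in\{2,3,\dots,\infty\}$ be assigned to each pair $\{i,j\}\subset S$. These data define the \emph{Coxeter group}
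$$W=\langle g_i,\ i\in S\mid g_i^2=1,\ (g_ig_j)^{m_{ij}}=1\text{ for }m_{ij}<\infty\rangle .$$
We write $\gamma_n=\gamma_n(W)$ for its lower central series, $L(W)=\bigoplus_n L_n(W)$, $L_n(W)=\gamma_n/\gamma_{n+1}$, for the associated Lie algebra, and $I$ for the augmentation ideal of $\ZZ W$. Each $L_n(W)$ is a vector space over the field $\FF_2$ of two elements. Our aim is to find its dimension for all $W$ and all $n$.

For right-angled Artin groups the corresponding problem was solved by Duchamp and Krob \cite{dk}; see \cite{hamza} for graph products of other groups with torsion-free lower central quotients. Generators of finite order make the problem harder, as the work on free products of cyclic groups shows \cite{struik,wg,prener}. For a right-angled Coxeter group (all labels are $2$ or $\infty$), Veryovkin \cite{veryovkin} found $L_n(W)$ for $n\leq 3$, and Panov and Rahmatullaev \cite{pr} described the Zassenhaus filtration. The closest work to ours is that of Vylegzhanin and Veryovkin \cite{vv}. They studied the operation $h\colon L_n(W)\to L_{n+1}(W)$ induced by squaring, used it to bound $\dim L_n(W)$ from above in the right-angled case, and conjectured that the bound is attained. All these papers deal with graph products. For general labels we know of no earlier formula, proved or conjectured.

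To state the answer, we may assume that $W$ is \emph{dyadic}, that is, all finite labels are powers of $2$ (Lemma \ref{l:reduction}). Let $W(q)=\sum_{w\in W}q^{\ell(w)}$ be the growth series, an explicit rational function. Define integers $c_n(W)$ and a series $C_W$ by
\begin{equation}\label{eq:c}
W(q)=\prod_{n\geq1}(1-q^n)^{-c_n(W)},\qquad C_W:=\sum_{n\geq 1}c_n(W)q^n .
\end{equation}
For $s=1,2,4,\dots$ let $W_{>s}$ be the Coxeter group obtained by halving every finite label $m$ with $m/2>s$, and put
\begin{equation}\label{eq:Phi}
\Phi_s(W):=\begin{cases}
C_W/(1-q^s),&\text{if all finite labels are}\leq 2s;\\
\Phi_{2s}(W)+q^s\Phi_s(W_{>s})-q^{2s}\Phi_{2s}(W_{>s}),&\text{otherwise.}
\end{cases}
\end{equation}
This recursion stops after finitely many steps. Our main result, Theorem \ref{t:main}, is the identity
$$\sum_{n\geq 1}\dim L_n(W)\,q^n=\Phi_1(W).$$
The same recursion with $W(q)$ in place of $C_W$ computes the groups $I^n/I^{n+1}$. In Theorem \ref{t:dimension} we prove that every Coxeter group has the dimension property,
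$$W\cap(1+I^n)=\gamma_n(W)\quad\text{for all }n.$$
This property fails for some finite $2$-groups \cite{rips}. Theorem \ref{t:h} describes the kernels of all powers of $h$. The conjecture of \cite{vv} corresponds to the first line of \eqref{eq:Phi} with $s=1$ (Corollary \ref{c:vv}).

We use Lazard's filtrations \cite{lazard65}, which depend on a real parameter $s\geq 1$. They give the lower central series for $s=1$ and tend to the Zassenhaus filtration as $s\to\infty$. At the latter end everything is computable, because $\FF_2W$ is the nil-Coxeter algebra (Proposition \ref{p:nil}). In Section \ref{s:halving} we show that, under two conditions on $W$, different values of $s$ are related by four-term exact sequences. In Section \ref{s:free} we check these conditions for free products of finite Coxeter groups. In Section \ref{s:davis} the Davis complex gives a simplicial resolution of $W$ by such free products, and we transfer the conditions to $W$. The results are collected in Section \ref{s:structure}.

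\section{Preliminaries}
\subsection{Coxeter groups and growth series}
Our reference is \cite{davis}. Coxeter groups have finite rank and come with fixed generators $g_i$. We write $(g,h)=g^{-1}h^{-1}gh$, $g^h=h^{-1}gh$ and $x_i:=g_i-1$. For $T\subset S$ the elements $g_i$, $i\in T$, generate a Coxeter group $W_T$. The set $T$ is \emph{spherical} if $W_T$ is finite. The growth series is given by Steinberg's formula
\begin{equation}\label{eq:steinberg}
\frac1{W(q)}=\sum_{T\text{ spherical}}\frac{(-1)^{|T|}}{W_T(q^{-1})}.
\end{equation}
By the classification of finite Coxeter groups, a finite dyadic group is a direct product of Coxeter groups of rank $1$ or $2$. Thus for dyadic $W$ a set $T$ is spherical if and only if all its labels are finite and its pairs with labels $\geq4$ are disjoint.

\begin{definition}
The \emph{dyadic reduction} $W^\dy$ of $W$ is the following dyadic Coxeter group. Its generators are the classes of the equivalence relation on $S$ generated by the pairs with odd labels. The label between two classes is the least $2$-part of a finite label between their elements, or $\infty$ if there is no such label.
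\end{definition}

\begin{lemma}\label{l:reduction}
The groups $L_n(W)$ and $I^n/I^{n+1}$, $n\geq1$, are annihilated by $2$. The projection $W\to W^\dy$ induces isomorphisms on the quotients $W/\gamma_n$ and $\ZZ W/I^n$.
\end{lemma}
\begin{proof}
Both groups are quotients of the $n$th tensor power of $W/\gamma_2$, which is annihilated by $2$. So $W/\gamma_n$ is a finite $2$-group, and the order of $g_ig_j$ in it divides the $2$-part of $m_{ij}$. Hence the kernel of $W\to W^\dy$ lies in $\gamma_n\subset 1+I^n$.
\end{proof}

Until Section \ref{s:structure}, all Coxeter groups are dyadic.

\subsection{The Zassenhaus filtration}
For a finitely generated group $G$ put $D_n:=\prod_{2^jk\geq n}\gamma_k^{2^j}$, $\fz_n:=D_n/D_{n+1}$ and $z_n:=\dim\fz_n$. We set $z_a=0$ if $a$ is not a positive integer.

\begin{theorem}[{\cite{jennings,lazard54,quillen}}]\label{t:jennings}
Let $\overline I$ be the augmentation ideal of $\FF_2G$. Then $D_n=G\cap(1+\overline I^{\,n})$, and $\bigoplus_n\overline I^{\,n}/\overline I^{\,n+1}$ is naturally isomorphic to the restricted enveloping algebra of $\fz=\bigoplus_n\fz_n$. In particular, its Poincar\'e series is $\prod_n(1+q^n)^{z_n}$.\qed
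\end{theorem}

The next statement is classical for dihedral $2$-groups \cite{ringel}. Compare \cite{pr} for the right-angled case and \cite{elm} for related results on Artin groups.

\begin{proposition}\label{p:nil}
The algebra $\FF_2W$ has a grading with $\deg x_i=1$, and its Poincar\'e series is $W(q)$. Consequently, $c_n(W)=z_n-z_{n/2}$.
\end{proposition}
\begin{proof}
The relation $g_i^2=1$ reads $x_i^2=0$. Let $m_{ij}=2e$. Since $e$ is a power of $2$ and $g_ig_j$ commutes with its inverse $g_jg_i$, we have
$$(g_ig_j)^e+(g_jg_i)^e=(g_ig_j+g_jg_i)^e=(x_ix_j+x_jx_i)^e=(x_ix_j)^e+(x_jx_i)^e.$$
So $\FF_2W$ is defined by $x_i^2=0$ and the braid relations for the $x_i$, which are homogeneous. By Tits' solution of the word problem \cite[\S3.4]{davis}, a monomial in the $x_i$ vanishes if its word is not reduced, and otherwise depends only on the element $w\in W$ which the word represents. The latter monomial equals $w$ plus shorter elements, so these monomials form a basis. Now $W(q)=\prod(1+q^n)^{z_n}$ by Theorem \ref{t:jennings}.
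\end{proof}

\subsection{Lazard filtrations}
The constructions of this subsection go back to \cite[Ch.~II]{lazard65}. Let $G$ be a Coxeter group or a finite abelian $2$-group, and let $R$ be the $(2,I)$-adic completion of $\ZZ G$. It is the inverse limit of the $2$-adic group rings of the groups $G/\gamma_n$, so it is compact and torsion-free. We keep the letter $I$ for its augmentation ideal. For real numbers $s\geq1$ and $a$ put
$$F_s^a:=\sum_{n+is\geq a}2^iI^n,\qquad F_s^{>a}:=\sum_{n+is>a}2^iI^n,\qquad \gr_s^aR:=F_s^a/F_s^{>a},$$
where $n,i\geq0$ are integers. The quotients $R/F_s^a$ and $I/I^n$ are finite and are the same for $\ZZ G$ as for $R$, so statements about them may be read in either ring.

Let $t\in\gr_s^sR$ be the class of $2$, and let $A_s\subset\gr_sR$ be the $\FF_2$-subalgebra whose component of degree $n$ is the image of $I^n$. Then $\gr_sR=\sum_it^iA_s$.

For $G=W$ there is a parallel filtration of the group. Put $\varphi_s(a):=\min(2a,a+s)$. Let $\Gamma_s^a$ be the smallest descending family of subgroups such that
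$$\Gamma_s^1=W,\qquad(\Gamma_s^a,\Gamma_s^b)\subset\Gamma_s^{a+b},\qquad g^2\in\Gamma_s^{\varphi_s(a)}\text{ for }g\in\Gamma_s^a .$$
By Lemma \ref{l:reduction}, $\Gamma_1^n=\gamma_n$. For $s\leq u$ the definitions give
\begin{equation}\label{eq:compare}
\Gamma_s^a\subset\Gamma_u^a\subset\Gamma_s^{as/u},\qquad F_s^a\subset F_u^a\subset F_s^{as/u}.
\end{equation}
Surjections of groups map the terms of both filtrations onto the corresponding terms.

The groups $\gr_s^aW:=\Gamma_s^a/\Gamma_s^{>a}$ form a Lie algebra $\gr_sW$ over $\FF_2$, with $\gr_1W=L(W)$. Squaring induces maps $P\colon\gr_s^aW\to\gr_s^{\varphi_s(a)}W$. Let $\deg\xi=\deg\xi'=a$. The identities $(gh)^2=g^2h^2(h,g)^h$ and $(g^2,h)=(g,h)((g,h),g)(g,h)$ give
\begin{equation}\label{eq:P}
\begin{array}{lll}
a<s:&P(\xi+\xi')=P\xi+P\xi'+[\xi,\xi'],&[P\xi,\eta]=[\xi,[\xi,\eta]];\\
a=s:&P(\xi+\xi')=P\xi+P\xi'+[\xi,\xi'],&[P\xi,\eta]=[\xi,[\xi,\eta]]+P[\xi,\eta];\\
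a>s:&P(\xi+\xi')=P\xi+P\xi',&[P\xi,\eta]=P[\xi,\eta].
\end{array}
\end{equation}
By minimality of the filtration, $\gr_sW$ is generated by the classes $\og_i\in\gr^1_sW$ under sums, brackets and $P$. A \emph{$P$-ideal} is a graded ideal stable under $P$. By \eqref{eq:P}, a graded subspace stable under $P$ and all $\ad\og_i$ is a $P$-ideal.

Let $\fg_s\subset\gr_sW$ be the Lie subalgebra generated by the $\og_i$; thus $\fg_s^n$ is the image of $\gamma_n$. The map $g\mapsto g-1$ induces a homomorphism of Lie algebras
$$\iota\colon\gr_sW\to\gr_sR,\qquad \iota(\fg_s)\subset A_s.$$

\begin{lemma}\label{l:basic}
For every $s\geq 1$ the following holds.
\begin{enumerate}
\item $P$ is additive modulo $\fg_s$, and $\gr_s^aW=\fg_s^a+P(\gr_s^bW)$, where $\varphi_s(b)=a$.
\item $\Gamma_s^a=\prod\gamma_k^{2^j}$, the product over all $j,k$ with $\varphi_s^j(k)\geq a$.
\item If $a\leq2s$, then $\Gamma_s^a=D_{\lceil a\rceil}$, $\Gamma_s^{>a}=D_{\lfloor a\rfloor+1}$, and $\iota$ is injective on $\gr_s^aW$.
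\item If $\deg\xi\geq s$, then $\iota(P\xi)\equiv t\,\iota(\xi)$ modulo $A_s$, with equality if $\deg\xi>s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $V=\fg_s+\sum_{j\geq1}P^j(\fg_s^{>s})$. By \eqref{eq:P}, the homogeneous $\xi$ with $[\xi,V]\subset V$ include the $\og_i$ and are closed under sums, brackets and $P$. So $V$ is an ideal. The same argument for the condition $[\xi,\gr_sW]\subset V$ shows that all brackets lie in $V$. Since $V$ agrees with $\fg_s$ in degrees $\leq2s$, the map $P$ is additive modulo $\fg_s$. Hence the sets $\fg_s^a+P(\gr_s^bW)$ form a graded subspace. It contains $V$ and is closed under $P$, so it is all of $\gr_sW$.

(2) By (1), the elements $P^j\xi$, $\xi\in\fg_s$, span $\gr_sW$. So the formula holds modulo $\Gamma_s^b$ for any $b$. For large $b$ the product contains $\Gamma_s^b$ by \eqref{eq:compare}.

(3) We have $\varphi_s^j(k)=2^jk$ or $2s<\varphi_s^j(k)<2^jk$, which gives the equalities. If $g-1\in F_s^{>a}$, then $g\in D_{\lfloor a\rfloor+1}$ by Theorem \ref{t:jennings}.

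(4) Since $g^2-1=(g-1)^2+2(g-1)$, in the three cases of \eqref{eq:P} the element $\iota(P\xi)$ equals $\iota(\xi)^2$, $\iota(\xi)^2+t\iota(\xi)$ and $t\iota(\xi)$, respectively. The first case and (1) show that $\iota(\gr_s^aW)\subset A_s$ for $a<2s$, and the claim follows.
\end{proof}

\section{Halving of labels}\label{s:halving}
\subsection{Admissible groups}
For a pair $\lambda=\{i,j\}$ with finite label $m_\lambda\geq4$ put
$$r_\lambda:=g_ig_j,\qquad e_\lambda:=m_\lambda/2,\qquad y_\lambda:=r_\lambda-1,\qquad b_\lambda:=r_\lambda^{e_\lambda}-1.$$
We call the numbers $e_\lambda$ \emph{critical}; they lie in $\{2,4,8,\dots\}$. Halving the label of $\lambda$ amounts to imposing the relation $r_\lambda^{e_\lambda}=1$. Let $W_{>s}$, $W_{\geq s}$, $W_{=s}$ be the groups obtained by halving all labels with $e_\lambda>s$, $e_\lambda\geq s$, $e_\lambda=s$, respectively. Their completed group rings are $R_{>s}$, $R_{\geq s}$, $R_{=s}$.

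For some $\theta_\lambda\in y_\lambda\ZZ[y_\lambda]$ we have
\begin{equation}\label{eq:b}
b_\lambda=y_\lambda^{e_\lambda}+2\theta_\lambda,\qquad 2b_\lambda=-b_\lambda^2,\qquad\text{hence}\quad 2b_\lambda=-b_\lambda y_\lambda^{e_\lambda}(1+\theta_\lambda)^{-1}.
\end{equation}
For $e=e_\lambda$ let $\beta_\lambda\in\gr_e^eW$ be the class of $r_\lambda^e$. Then $\iota(\beta_\lambda)$ is the class of $y_\lambda^e$, and \eqref{eq:P} gives $\ad\beta_\lambda=(\ad\og_i+\ad\og_j)^e$.

A pair of real numbers $1\leq s<u$ is \emph{regular} if the open interval $(s,u)$ contains no critical number. In this case $W_{>s}=W_{\geq u}$.

\begin{definition}
The group $W$ is \emph{admissible} if it satisfies the following two conditions, and so does every group obtained from it by repeatedly halving labels.
\begin{itemize}
\item[(A)] Let $e\geq2$, and let $\overline W$ be obtained by halving the labels of some set $\Lambda$ of pairs with label $2e$. Then the kernel of $\gr_eW\to\gr_e\overline W$ is the $P$-ideal generated by the $\beta_\lambda$, and the kernel of $\gr_eR\to\gr_e\overline R$ is the ideal generated by the $\iota(\beta_\lambda)$, $\lambda\in\Lambda$.
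\item[(B)] For every regular pair $s<u$ and every $a$, we have $F_s^a\cap F_u^{>a}=F_s^{>a}+2F_s^{a-s}$.
\end{itemize}
\end{definition}
We shall prove in Theorem \ref{t:admissible} that every dyadic group is admissible. By successive approximation, (A) implies:
\begin{itemize}
\item[(A$'$)] each element of $F_e^c\cap\Ker(R\to\overline R)$ is the sum of a series whose terms lie in the sets $F_e^ib_\lambda F_e^j$, where $\lambda\in\Lambda$, $i+j+e\geq c$ and $i+j\to\infty$.
\end{itemize}
In (B) the inclusion $\supset$ always holds. Since $F_s^a=I^{\lceil a\rceil}+2F_s^{a-s}$ for $a\geq 0$, the other inclusion need only be checked for $a=n$ an integer and for elements of $I^n$.

\subsection{Computations in the group ring}
\begin{lemma}\label{l:double}
Let $W$ be admissible, $e$ a critical number, and $J=\Ker(R\to R_{\geq e})$. Then for every integer $c\geq0$
$$2(J\cap F_e^c)\subset I^{c+e}+2I^{c+1}.$$
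\end{lemma}
\begin{proof}
Let $N_e$ be the closure of the sum of all $I^ib_\lambda I^j$ with $e_\lambda\geq e$ and $i+j+e_\lambda\geq c$. By \eqref{eq:b},
$$2I^ib_\lambda I^j\subset I^ib_\lambda I^{j+e_\lambda}\subset I^{c+e}+2I^{c+1}.$$
So it suffices to prove $J\cap F_e^c\subset N_e$. We use descending induction on $e$.

Let $\rho\in J\cap F_e^c$. Apply (A$'$) for the map $R_{>e}\to R_{\geq e}$ to the image of $\rho$, and lift the resulting series to $R$. Its sum $\rho_1$ lies in $F_e^c$, and it lies in $N_e$ because $2^pb_\lambda\in b_\lambda I^{pe}$. The element $\rho-\rho_1\in F_e^c$ vanishes in $R_{>e}$. If $e$ is the largest critical number, it is zero. Otherwise let $e'$ be the next one. Then $R_{>e}=R_{\geq e'}$ and $F_e^c\subset F_{e'}^c$, so $\rho-\rho_1\in N_{e'}\subset N_e$.
\end{proof}

\begin{proposition}\label{p:t}
Let $W$ be admissible and $\xi\in\gr_s^aR$.
\begin{enumerate}
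\item $t\xi=0$ if and only if $\xi$ vanishes in $\gr_sR_{>s}$.
\item For $s>1$, $t\xi\in A_s$ if and only if $\xi$ vanishes in $\gr_sR_{\geq s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the number $k$ of critical numbers greater than $s$, for all admissible groups at once.

First we deduce (2) from (1) with the same $k$. If $s$ is not critical, choose a regular pair $s_0<u$ with $s_0<s<u$. An element of $I^n$ whose class lies in $t\gr_sR$ belongs to $F_u^{>n}$. By (B) it belongs to $F_{s_0}^{>n}+2F_{s_0}^{n-s_0}\subset F_s^{>n}$. Thus $A_s\cap t\gr_sR=0$, and (2) reduces to (1). If $s$ is critical, the ``if'' part is Lemma \ref{l:double}. The ``only if'' part follows from the non-critical case for $W_{=s}$, since $(W_{=s})_{>s}=W_{\geq s}$.

Now we prove (1). If $k>0$, let $e$ be the least critical number greater than $s$, and let $J$ be the kernel of $R\to R_{>s}=R_{\geq e}$. Lemma \ref{l:double} with $c=\lceil a\rceil$ gives $2(J\cap F_s^a)\subset F_s^{>a+s}$. This is the ``if'' part, which is trivial for $k=0$.

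Conversely, let $t\xi=0$, and let $\rho\in F_s^a$ represent $\xi$. After changing $\rho$ by an element of $F_s^{>a}$, we have $2\rho\in I^n$ for some integer $n>a+s$. Condition (B) allows the following move, for any regular pair $s<u$:
\begin{equation}\label{eq:move}
\text{if }2\rho\in I^n\cap F_u^{>n},\text{ then }2(\rho-\rho')\in I^{n+1}\text{ for some }\rho'\in F_s^{n-s}.
\end{equation}
If $k=0$, we can take $u>n$, and the move always applies. Iterating it, we find $\rho'\in F_s^{>a}$ with $2(\rho-\rho')=0$. As $R$ is torsion-free, $\xi=0$.

Let $k>0$. We claim that for every integer $c\geq a$ one can change $\rho$ modulo $J+F_s^{>a}$ so that
$$\rho\in F_e^c\quad\text{and}\quad 2\rho\in I^n\text{ for some }n>s+\max(a,c-1).$$
This holds for $c=\lceil a\rceil$. Assume it for $c$. As long as $n<c+e$, the move \eqref{eq:move} applies with $u=e$, and $\rho'\in F_s^{n-s}\subset F_s^{>a}\cap F_e^c$. So we may assume $2\rho\in I^{c+e}$. Statement (2) for $e$, known by induction, gives $\rho_0\in J\cap F_e^c$ with $\rho-\rho_0\in F_e^{c+1}$. Lemma \ref{l:double} gives $\rho_1\in I^{c+1}$ with $2(\rho_0-\rho_1)\in I^{c+e}$. Then $\rho-\rho_0+\rho_1$ satisfies the claim for $c+1$, with $n=c+e$.

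For large $c$ we have $F_e^c\subset F_s^{>a}$, so the original $\rho$ lies in $J+F_s^{>a}$.
\end{proof}

\begin{corollary}\label{c:ringseq}
Let $W$ be admissible, $s<u$ a regular pair, and $R'=R_{>s}$. For every $a$ there is an exact sequence
\begin{equation}\label{eq:ringseq}
0\to\gr_s^{a-s}R'\to\gr_s^aR\to\gr_u^aR\to\gr_u^{a-u}R'\to0 .
\end{equation}
\end{corollary}
\begin{proof}
The middle map is induced by \eqref{eq:compare}. Its image is $A_u^a$, and its kernel is $t\gr_s^{a-s}R$ by (B). By Proposition \ref{p:t}, multiplication by $t$ identifies the outer terms with its kernel and cokernel.
\end{proof}

\subsection{Computations in the Lie algebra}
\begin{lemma}\label{l:Pkappa}
Let $W$ be admissible, $s>1$, $a\geq2s$, and suppose that $\iota$ is injective on $\gr_s^aW$. If $\kappa\in\gr_s^{a-s}W$ vanishes in $\gr_sW_{\geq s}$, then $P\kappa\in\fg_s$.
\end{lemma}
\begin{proof}
Let $\fk$ be spanned by the $\beta_\lambda$ with $e_\lambda=s$ and their iterated brackets with the $\og_i$; so $\fk=0$ if $s$ is not critical. As $\ad\beta_\lambda$ is a polynomial in the $\ad\og_i$, it preserves $\fk$ and $\fg_s$. In particular, $\fk^{>s}\subset\fg_s$. Since $P\beta_\lambda=0$, formulas \eqref{eq:P} give
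$$P\Big(\sum\beta_\lambda\Big)=\sum_{\lambda<\mu}[\beta_\lambda,\beta_\mu]\in\fk,\qquad P[\beta_\lambda,\og_i]=[\beta_\lambda,[\beta_\lambda,\og_i]]\in\fk .$$
In degrees $>s$ the map $P$ is linear and commutes with $\ad\og_i$. Hence $\fk$ is a $P$-ideal and $P(\fk)\subset\fg_s$.

By (A) for $W_{>s}\to W_{\geq s}$, we have $\kappa=\kappa_1+\kappa_2$, where $\kappa_1\in\fk$ and $\kappa_2$ vanishes in $\gr_sW_{>s}$. If $a=2s$, then $\kappa_2=0$, because the kernel of $W\to W_{>s}$ lies in $\Gamma_s^{>s}$. If $a>2s$, then $\iota(P\kappa_2)=t\iota(\kappa_2)=0$ by Proposition \ref{p:t}, so $P\kappa_2=0$. It remains to recall that $P$ is additive modulo $\fg_s$.
\end{proof}

\begin{proposition}\label{p:injective}
If $W$ is admissible, then $\iota\colon\gr_sW\to\gr_sR$ is injective for all $s\geq1$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the finite family formed by $W$ and all groups obtained from it by repeated halving. For an element $g$ of one of them put
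$$w_s(g):=\sup\{a:g\in\Gamma_s^a\},\qquad v_s(g):=\sup\{a:g-1\in F_s^a\}.$$
Then $w_s(g)\leq v_s(g)$, and both functions are non-decreasing and continuous in $s$ by \eqref{eq:compare}. Call $g$ \emph{$s$-bad} if $w_s(g)<v_s(g)$. We must show that there are no bad elements.

\smallskip
\emph{Step 1. Let $s>1$ and $a=w_s(g)<\infty$. Suppose that $\iota$ is injective on $\gr_s^b$ for all $b\leq a$ and all groups in $\mathcal W$. Then $g$ is not $u$-bad for $u<s$ close to $s$.}

Put $U_{-1}=0$ and $V_{-1}^b=0$. For $i\geq0$ put
$$U_i:=\sum_{j\leq i}t^jA_s,\qquad V_i^b:=\begin{cases}\gr_s^bW,&b<2s;\\ \fg_s^b+P(V_{i-1}^{b-s}),&b\geq2s,\end{cases}$$
and similarly for the other groups in $\mathcal W$. Halving maps each set $V_i^b$ onto the corresponding set. We claim that, in all these groups,
\begin{equation}\label{eq:strict}
\text{if }\deg\xi=b\leq a\text{ and }\iota(\xi)\in U_i,\text{ then }\xi\in V_i^b.
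\end{equation}
For $i=-1$ this is the hypothesis. Let $i\geq0$ and $b\geq2s$. By Lemma \ref{l:basic}, $\xi\equiv P\eta$ modulo $\fg_s$ for some $\eta$, and $t\iota(\eta)\in U_i$. So $t(\iota(\eta)-\rho)\in A_s$ for some $\rho\in U_{i-1}$. By Proposition \ref{p:t}(2), $\iota(\eta)$ and $\rho$ have the same image in $\gr_sR_{\geq s}$. By induction on $i$, the image of $\eta$ in $\gr_sW_{\geq s}$ lies in $V_{i-1}^{b-s}$. Thus $\eta=\eta_1+\kappa$, with $\eta_1\in V_{i-1}^{b-s}$ and $\kappa$ as in Lemma \ref{l:Pkappa}. Then $\xi\equiv P\eta_1$ modulo $\fg_s$, which proves \eqref{eq:strict}.

Next, every element of $V_i^b$, $i\geq 0$, has a representative $g'$ such that $w_u(g')\geq b-i(s-u)$ for all $u<s$ close to $s$. For $b<2s$ we even have $w_u(g')\geq b$, by Lemma \ref{l:basic}(3). The same is true for elements of $\fg_s^b$. The remaining cases follow by induction, because $\varphi_u(c)=c+u$ for $c\geq u$.

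Let $\xi\neq0$ be the class of $g$ in degree $a$, and let $i\geq0$ be minimal with $\iota(\xi)\in U_i$. By \eqref{eq:strict}, $g=g'g''$ with $g'$ as above and $w_s(g'')>a$. So $w_u(g)\geq a-i(s-u)$ for $u<s$ close to $s$. On the other hand, for such $u$ the inequality $n+ju>a-i(s-u)$ implies that $n+js>a$, or that $n+js=a$ and $j<i$. Since $\iota(\xi)\notin U_{i-1}$, this gives $v_u(g)\leq a-i(s-u)$. Step 1 is proved.

\smallskip
\emph{Step 2.} Put $\mu_s(g):=w_s(g)/s+\log s$. Suppose that bad elements exist. Then for some constant $K$ the set
$$\Omega:=\{s\geq1:\text{some group in $\mathcal W$ has an $s$-bad element $g$ with }\mu_s(g)\leq K\}$$
is non-empty. It is bounded, and so are the numbers $w_s(g)$ which occur.

Let $g$ witness that $s\in\Omega$. For $u>s$ close to $s$, the element $g$ is $u$-bad, so $w_u(g)>2u$ by Lemma \ref{l:basic}(3). By Lemma \ref{l:basic}(2), on a small interval to the right of $s$ the function $w_u(g)$ coincides with some $\varphi_u^j(k)$ and has the form $n+iu$. Here $n\geq u$: for $i>0$ by the definition of $\varphi_u$, and for $i=0$ because $w_u(g)>2u$. So $\mu_u(g)=i+n/u+\log u$ does not increase on this interval, and the interval lies in $\Omega$.

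It follows that $s:=\sup\Omega$ is greater than $1$ and does not belong to $\Omega$. Whether an element witnesses $u\in\Omega$ depends only on its class modulo $\gamma_N$, for a fixed large $N$. There are finitely many classes, so a single $g$ is a witness for a sequence of numbers $u$ increasing to $s$. By continuity, $\mu_s(g)\leq K$. Since $s\notin\Omega$, the hypothesis of Step 1 holds for $g$, and we obtain a contradiction.
\end{proof}

\begin{corollary}\label{c:groupseq}
Let $W$ be admissible, $s<u$ a regular pair, and $W'=W_{>s}$. For every integer $n\geq2u$ there is an exact sequence
\begin{equation}\label{eq:groupseq}
0\to\gr_s^{n-s}W'\to\gr_s^nW\to\gr_u^nW\to\gr_u^{n-u}W'\to0 .
\end{equation}
\end{corollary}
\begin{proof}
The middle map is induced by \eqref{eq:compare}. It kills $P(\gr_s^{n-s}W)$, since $\varphi_u(n-s)>n$. By Lemma \ref{l:basic}(1), its image is $\fg_u^n$.

Let $g\in\gamma_n\cap\Gamma_u^{>n}$. By (B), $g-1\in F_{u'}^{>n}$ for all $u'>s$, so $g\in\Gamma_{u'}^{>n}$ by Proposition \ref{p:injective}. For $u'$ close to $s$, the inequality $\varphi_{u'}^j(k)>n$ implies that $\varphi_s^j(k)>n$, or that $\varphi_s^j(k)=n$ and $j\geq1$. Hence the kernel of the middle map is exactly $P(\gr_s^{n-s}W)$. On $\gr_s^{n-s}W$ we have $\iota P=t\iota$, so Propositions \ref{p:t}(1) and \ref{p:injective} identify this kernel with $\gr_s^{n-s}W'$.

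Finally, $P\colon\gr_u^{n-u}W\to\gr_u^nW/\fg_u^n$ is linear and onto. By Lemma \ref{l:Pkappa}, it kills the kernel of the map to $\gr_uW'$. Conversely, if $P\eta\in\fg_u$, then $t\iota(\eta)\in A_u$, so $\eta$ vanishes in $\gr_uW'$ by Propositions \ref{p:t}(2) and \ref{p:injective}.
\end{proof}

The sequences \eqref{eq:ringseq} and \eqref{eq:groupseq} are natural with respect to homomorphisms which descend to the halved groups.

\section{Free products of finite Coxeter groups}\label{s:free}
In this section we work with the group rings themselves rather than their completions.

\subsection{Abelian groups and condition (B)}
The augmentation quotients of finite abelian groups are studied in \cite{hales,bt,ct}. We give a direct proof of the fact which we need.

Let $\langle r\rangle$ be cyclic of order $m=2^k\leq2s$, and $y=r-1$. In the relation $y^m=-\sum_{0<n<m}\binom mny^n$ all coefficients are even, and those with $n<m/2$ are divisible by $4$. So rewriting $y^m$ by this relation does not lower the filtration, and for any group $G$
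\begin{equation}\label{eq:cyclic}
F_s^a\,\ZZ[\langle r\rangle\times G]=\bigoplus_{0\leq n<m}y^nF_s^{a-n}\,\ZZ G .
\end{equation}
For a finite abelian $2$-group $E=\prod_\lambda\langle r_\lambda\rangle$, we regard the order $m_\lambda$ of $r_\lambda$ as a label and use the notation of Section \ref{s:halving}. Comparing \eqref{eq:cyclic} for $m=2e$ and $m=e$, with $s=e$, we see that the kernel in the ring part of (A) is generated by the classes of $y_\lambda^e$. The proof of Lemma \ref{l:double} used only this part of (A) and \eqref{eq:b}. Hence that lemma holds for $E$.

\begin{lemma}\label{l:abelian}
Let $e\geq1$ be a power of $2$ such that $m_\lambda\geq2e$ for all $\lambda$. Then in $\ZZ E$
$$I^n\cap F_e^{n+1}=I^{n+1}+2I^n .$$
\end{lemma}
\begin{proof}
The inclusion $\supset$ is clear. We prove the other one by induction on $|E|$, the case $E=1$ being trivial. As $F_e^{n+1}$ grows with $e$, we may assume $2e=\min m_\lambda$.

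Let $e=1$. Then $E=\langle r\rangle\times E_0$ with $r^2=1$, and the decomposition $\ZZ E=\ZZ E_0\oplus y\ZZ E_0$ respects both filtrations. The inductive hypothesis applies to the first summand. On the second one $F_1^{n+1}$ coincides with $I^{n+1}$, since $2y=-y^2$.

Let $e\geq2$. Let $B$ be the polynomial ring over $\ZZ$ in the $y_\lambda$, and $\fy$ the ideal they generate. Let $\nu_s$ be the valuation on $B$ given by the least weight of a term, where an odd multiple of $2^iy^\alpha$ has weight $is+|\alpha|$. Its initial forms lie in $\FF_2[t,y]$. Write $\ZZ E=B/\fr$ and $\ZZ E'=B/\fr'$, where $E'=E_{\geq e}$ has all orders halved.

Consider the endomorphism $\phi\colon y_\lambda\mapsto y_\lambda^2+2y_\lambda$ of $B$. The ring $B$ is free over $\phi(B)$ on the square-free monomials $y^\varepsilon$, and $\fr=\bigoplus_\varepsilon y^\varepsilon\phi(\fr')$. The $\nu_e$-initial form of $\phi(f)$ is obtained from the $\nu_{e/2}$-initial form of $f$ by the substitution $y_\lambda\mapsto y_\lambda^2$. In particular, initial forms with different $\varepsilon$ do not cancel.

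Let $p\in\fy^n$ represent an element of $I^n\cap F_e^{n+1}$, and let $\bar p\in\FF_2[y]$ be its class modulo $\fy^{n+1}+2\fy^n$. If $\bar p\neq0$, it is the $\nu_e$-initial form of an element of $\fr$. Hence $\bar p=\sum y^\varepsilon\bar p_\varepsilon^{\,2}$, where each non-zero $\bar p_\varepsilon\in\FF_2[y]$ is the $\nu_{e/2}$-initial form of an element of $\fr'$. Fix such an $\varepsilon$ and let $d=\deg\bar p_\varepsilon$. By the inductive hypothesis for $E'$, the form $\bar p_\varepsilon$ is the class of some $f\in\fr'\cap\fy^d$; note that $d\geq 1$. It suffices to show that $f^2\in I^{2d+1}+2I^{2d}$ in $\ZZ E$.

Since $\phi$ lifts the Frobenius map, $\delta:=(\phi(f)-f^2)/2$ lies in $B$. It lies in $\fr'$, because $\phi(f)\in\fr\subset\fr'$ and $B/\fr'$ is torsion-free. Moreover, $\nu_e(\delta)\geq\nu_1(\delta)\geq2d-1$. In $\ZZ E$ we have $f^2=-2\delta$, and Lemma \ref{l:double} gives $f^2\in I^{2d-1+e}+2I^{2d}$. This suffices, as $e\geq2$.
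\end{proof}

Recall the decomposition of the group ring of a free product,
\begin{equation}\label{eq:freeproduct}
\ZZ[G_1\ast\dots\ast G_k]=\ZZ\oplus\bigoplus_{l\geq1}\ \bigoplus_{i_p\neq i_{p+1}}I(G_{i_1})\otimes\dots\otimes I(G_{i_l}).
\end{equation}
For Coxeter groups $G_i$, every monomial in the $x_j$ lies in one summand. So the decomposition respects all filtrations $F_s$, and each summand is also a filtered direct summand of $\ZZ[G_{i_1}\times\dots\times G_{i_l}]$.

\begin{lemma}\label{l:B}
A free product of finite dyadic Coxeter groups satisfies {\rm(B)}.
\end{lemma}
\begin{proof}
Condition (B) concerns an abelian group with two filtrations. It is preserved by direct sums, direct summands and shifts of degree. By \eqref{eq:freeproduct}, it suffices to check it for a direct product of dihedral groups and groups of order $2$, with no critical number in $(s,u)$.

Let $D=\langle r\rangle\rtimes\langle g\rangle$ be dihedral, $y=r-1$ and $x=g-1$. The identities
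$$x^2=-2x,\qquad xy=(r^{-1}-1)x-r^{-1}(y^2+2y)$$
show that $F_s^a\ZZ D=F_s^a\ZZ\langle r\rangle\oplus(F_s^{a-1}\ZZ\langle r\rangle)x$ for all $s\geq1$. So we may replace $D$ with $\langle r\rangle\times\langle g\rangle$. We obtain a product of cyclic groups, each of order $\leq2s$ or $\geq2u$. The former can be removed by \eqref{eq:cyclic}. To the remaining product Lemma \ref{l:abelian} applies with some $e\geq u$, and it gives $I^n\cap F_u^{>n}\subset I^{n+1}+2I^n\subset F_s^{>n}$.
\end{proof}

\subsection{Free factors and condition (A)}
\begin{lemma}\label{l:A}
Let $H$ and $X$ be dyadic Coxeter groups, and let $\overline H$ be obtained from $H$ by halving the labels of a set $\Lambda$ of pairs with label $2e\geq4$. If $\overline H$ is finite, then the conclusions of {\rm(A)} hold for the map $G=H\ast X\to\overline G=\overline H\ast X$.
\end{lemma}
Note that $H$ may be infinite when $e=2$.
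\begin{proof}
Let $\overline H=\overline H_1\times\dots\times\overline H_k$ be the decomposition into irreducible factors, and let $H_l\subset H$ be the subgroup with the same generators as $\overline H_l$. Let $g_l$ be one of these generators. If there is a second one, $g_l'$, put $r_l=g_lg_l'$. A word
$$\omega=r_1^{n_1}g_1^{\varepsilon_1}\cdots r_k^{n_k}g_k^{\varepsilon_k},\qquad n_l\geq0,\quad\varepsilon_l\in\{0,1\},$$
in the letters $r_l,g_l$ is \emph{standard} if $n_l=0$ for factors of rank one and $n_l<e$ whenever $H_l\neq\overline H_l$. Deleting letters preserves this property. The values of the standard words form a set $\Theta\subset H$ which maps bijectively onto $\overline H$.

Suppose that elements $\xi_i$ of an $\FF_2$-algebra, indexed by the generators of $H$, satisfy
\begin{equation}\label{eq:relations}
\xi_i^2=0,\qquad\xi_i\xi_j=\xi_j\xi_i\text{ if }m_{ij}=2,\qquad(\xi_i+\xi_j)^e=0\text{ if }\{i,j\}\in\Lambda .
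\end{equation}
Then the subalgebra they generate is spanned by the standard words, evaluated at $g_l\mapsto\xi_l$, $r_l\mapsto\eta_l:=\xi_l+\xi_l'$. Indeed, $\xi_l\eta_l=\eta_l\xi_l+\eta_l^2$. Moreover, elements from different factors commute: their label in $H$ is $2$, or else $e=2$ and the last relation applies.

\emph{The ring.} Let $\sigma\colon\ZZ\overline H\to\ZZ H$ be the linear section defined by $\Theta$. For a standard word $\omega=h_1\cdots h_n$, the element $x_\omega=(h_1-1)\cdots(h_n-1)$ lies in the image of $\sigma$. The classes of the $x_i$ in $\gr_e\ZZ H$ satisfy \eqref{eq:relations} modulo the $\iota(\beta_\lambda)$. So the images of the $x_\omega$ span $\gr_e\ZZ\overline H$ over $\FF_2[t]$. Also, given $N$, we have $F_e^b\ZZ\overline H\subset2^N\ZZ\overline H$ for large $b$. It follows that $\sigma$ preserves the filtration $F_e$.

By \eqref{eq:freeproduct}, $\sigma$ extends to a filtered linear section $\ZZ\overline G\to\ZZ G$. The image of the induced section of $\gr_e\ZZ G\to\gr_e\ZZ\overline G$ contains the classes of all alternating products of elements $x_\omega$ and non-empty monomials from $I(X)$, multiplied by powers of $t$. These classes span $\gr_e\ZZ G$ modulo the ideal generated by the $\iota(\beta_\lambda)$. Hence this ideal is the kernel.

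\emph{The Lie algebra.} Let $\fk\subset\gr_eG$ be the $P$-ideal generated by the $\beta_\lambda$. Write $G=N\rtimes H$ and $\overline G=\overline N\rtimes\overline H$, where $N$ is the free product of the conjugates $X^h$, $h\in H$, and similarly for $\overline N$. With the induced filtration on $N$ we have $\gr_eG=\gr N\oplus\gr_eH$, and $\gr N$ is the $P$-ideal generated by $\gr_e^1X$. We treat the two summands separately.

Modulo $\fk$, the images of the $\gr_eH_l$ commute, so they span $\gr_eH$. On the other hand, $\gr_e\overline H=\bigoplus_l\gr_e\overline H_l$. If $H_l\neq\overline H_l$, the kernel of $H_l\to\overline H_l$ is $\{1,r_l^e\}$, and $r_l^e\notin D_{e+1}(H_l)$ by the monomial basis of Proposition \ref{p:nil}. So the kernel of $\gr_eH_l\to\gr_e\overline H_l$ is spanned by the corresponding $\beta_\lambda$. This settles the summand $\gr_eH$.

The set $\Theta$ defines a homomorphic section $\sigma\colon\overline N\to N$, which sends $X^{\bar h}$ to $X^h$ for $h\in\Theta$. For a generator $x$ of $X$ and a standard word $\omega=h_1\cdots h_n$, the commutator
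$$c(x,\omega):=(\dots((x,h_1),h_2),\dots,h_n)$$
lies in the image of $\sigma$. Let $\fn\subset\gr N$ be generated under sums, brackets and $P$ by the classes of these commutators, taken in degree $n+1$. The operators $[\,\cdot\,,\og_i]$, $g_i\in H$, act on $\gr_eG/\fk$ from the right and satisfy \eqref{eq:relations}. So they preserve the span of the classes of the $c(x,\omega)$, and hence, by \eqref{eq:P}, the image of $\fn$. Therefore $\fn+\fk$ is a $P$-ideal. It contains $\gr N$, and $\fn$ maps onto $\gr\overline N$.

We claim that $\sigma$ preserves the filtrations. Let $g\in\overline N\cap\Gamma_e^a(\overline G)$. Modulo $\overline N\cap\Gamma_e^b(\overline G)$, for any $b$, it is a product of expressions of weight $\geq a$ built from the images of the $c(x,\omega)$ by products, commutators and squares. The map $\sigma$ takes these expressions to $\Gamma_e^a(G)$. The subgroup $\sigma^{-1}(\Gamma_e^a(G))$ is normal of $2$-power index in $\overline N$. Since $\overline H$ is a finite $2$-group, the intersection of its conjugates has $2$-power index in $\overline G$, so it contains $\Gamma_e^b(\overline G)$ for large $b$. This proves the claim.

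Thus $\sigma$ induces a section $\gr\overline N\to\gr N$ with image $\fn$. So $\fn$ embeds in $\gr_e\overline G$, and the kernel on $\gr N\subset\fn+\fk$ lies in $\fk$.
\end{proof}

Applying Lemma \ref{l:A} to one free factor at a time and using Lemma \ref{l:B}, we obtain:
\begin{proposition}\label{p:free}
A free product of finitely many finite dyadic Coxeter groups is admissible.\qed
\end{proposition}

\section{The Davis complex and simplicial groups}\label{s:davis}
\subsection{A resolution by free products}
Define a simplicial group $\G=\G(W)$ by
$$\G_n:=\bigast_{T_0\subset\dots\subset T_n}W_{T_0}.$$
The free product is taken over all weakly increasing chains of spherical subsets, the empty set included. Faces and degeneracies omit and repeat terms of the chain, and $d_0$ uses the inclusion $W_{T_0}\subset W_{T_1}$. Each $\G_n$ is a dyadic Coxeter group, admissible by Proposition \ref{p:free}. The simplicial operators and the augmentation $\G\to W$ take Coxeter generators to Coxeter generators.

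Homotopy colimits of groups were used for graph products by Panov, Ray and Vogt \cite{prv}, and the method of filtering a simplicial group by a central series is due to Curtis \cite{curtis}. We call a simplicial group or vector space \emph{acyclic} if $\pi_i=0$ for all $i>0$.

\begin{lemma}\label{l:davis}
The map $\G\to W$ is a weak equivalence. In particular, $\FF_2\G$ is acyclic.
\end{lemma}
\begin{proof}
The Davis complex is the nerve of the poset of cosets $wW_T$ with $T$ spherical. Its set of $n$-simplices is $\coprod_{T_0\subset\dots\subset T_n}W/W_{T_0}$, and it is contractible \cite[\S8.2]{davis}. The Borel construction shows that the realisation of the simplicial space $n\mapsto\coprod BW_{T_0}$ maps to $BW$ by an equivalence. The basepoints form the nerve of the poset of spherical subsets, which is a cone. Collapsing it, we obtain the simplicial space $n\mapsto\bigvee BW_{T_0}\simeq B\G_n$. So $B\G\to BW$ is an equivalence. Finally, $\pi_i(\FF_2\G)$ is the $i$th homology group of the underlying simplicial set of $\G$.
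\end{proof}

\begin{proposition}\label{p:resolution}
Let $s\in\{2,4,8,\dots\}$ and $n\in\ZZ$. The simplicial vector spaces $\gr_s^n\ZZ\G$ and $\gr_s^n\G$ are acyclic, and the augmentation identifies their groups $\pi_0$ with $\gr_s^nR$ and $\gr_s^nW$.
\end{proposition}
\begin{proof}
The simplicial operators preserve the grading of Proposition \ref{p:nil}. So each homogeneous component $(\FF_2\G)^n$ is acyclic. It equals $\gr_s^n\ZZ\G$ for $s>n$.

We show by induction on $n$ that $\fz_n(\G)$ is acyclic. By Theorem \ref{t:jennings} and the Poincar\'e--Birkhoff--Witt theorem, $(\FF_2\G)^n/\fz_n(\G)$ has a natural finite filtration whose quotients are the degree $n$ parts of the exterior powers $\Lambda^k\fz(\G)$, $k\geq2$. These are functors of $\fz_1(\G),\dots,\fz_{n-1}(\G)$. An acyclic simplicial vector space is simplicially homotopy equivalent to a constant one, and functors preserve this property. Hence $(\FF_2\G)^n/\fz_n(\G)$ is acyclic, and so is $\fz_n(\G)$, by the long exact sequence. It equals $\gr_s^n\G$ for $2s\geq n$.

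In general we argue for all $W$ at once, by induction on $n$ and, for fixed $n$, by descending induction on $s$. As $s\geq2$, the group $W'=W_{>s}$ differs from $W$ only in labels which remain $\geq4$. So it has the same spherical subsets, and $\G(W)_{>s}=\G(W')$. Apply to $\G$ the sequence \eqref{eq:ringseq} with $u=2s$, or the sequence \eqref{eq:groupseq} with $u=\min(2s,n/2)$. The first, third and fourth terms are acyclic by induction. (If $u=n/2$, the last two are Zassenhaus quotients or zero.) Then the kernel of the last map is acyclic, and hence so is the second term.

It follows that $\G/\Gamma_s^n\G$ is acyclic for all $n$. Its group $\pi_0$ is $W/\Gamma_s^nW$, because $\Gamma_s^n\G_0$ maps onto $\Gamma_s^nW$. The exact sequence of the extension $\gr_s^n\G\to\G/\Gamma_s^{n+1}\G\to\G/\Gamma_s^n\G$ now gives $\pi_0(\gr_s^n\G)=\gr_s^nW$. The argument for the ring is the same.
\end{proof}

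\subsection{Transfer of the two conditions}
\begin{theorem}\label{t:admissible}
Every dyadic Coxeter group is admissible.
\end{theorem}
\begin{proof}
\emph{Condition }(A). Let $\overline\G=\G(\overline W)$, and let $G$ be the free product of the groups $W_T$ over all $T$ which are spherical for $\overline W$. Consider the surjections
$$\gr_eG\to\gr_e\overline\G_0\to\gr_e\overline W.$$
By Lemma \ref{l:A}, the kernel of the first one is generated by copies of the $\beta_\lambda$. By Proposition \ref{p:resolution}, the kernel of the second one is the image of $d_0-d_1$. The maps $d_0,d_1$ preserve brackets and $P$, so this kernel is the $P$-ideal generated by the differences of two copies of the same $\og_i$. The composite factors through the surjection $\gr_eG\to\gr_eW$, which kills such differences. Hence the kernel of $\gr_eW\to\gr_e\overline W$ is generated by the $\beta_\lambda$. The proof for the ring is the same.

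\emph{Condition }(B). Put $Q^a:=F_s^a/(F_s^{>a}+2F_s^{a-s})$. We must show that $Q^a(W)\to\gr_u^aR$ is injective. This statement becomes stronger as $u$ grows. So we may assume that $u\in\{4,8,\dots\}$, or that $u=2$ is critical.

In the first case $W'=W_{\geq u}$ has the same spherical subsets as $W$. The pair $s<u$ is regular for each $\G_n$, so Corollary \ref{c:ringseq} gives an exact sequence
$$0\to Q^a(\G)\to\gr_u^a\ZZ\G\to\gr_u^{a-u}\ZZ\G(W')\to0.$$
By Proposition \ref{p:resolution}, the map $\pi_0Q^a(\G)\to\gr_u^aR$ is injective. It factors through the surjection $\pi_0Q^a(\G)\to Q^a(W)$, and the claim follows.

In the second case halving may create new spherical subsets, and we argue directly. The group $W_{=2}$ has no label $4$, so the first case shows that it satisfies (B) for the pair $s<4$, and hence for $s<2$. Let $\rho\in I^n\cap F_2^{n+1}$. After subtracting an element of $F_s^{>n}+2F_s^{n-s}$, we obtain an element of $F_2^{n+1}\cap\Ker(R\to R_{=2})$. Expand it by (A$'$). For $m_\lambda=4$ we have $b_\lambda=y_\lambda^2+2y_\lambda\in I^2$ and $2^pb_\lambda=\pm b_\lambda^{p+1}\in I^{2p+2}$. So all terms of the expansion lie in $I^{n+1}\subset F_s^{>n}$.
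\end{proof}

\section{Structure of the Lie algebra \texorpdfstring{$L(W)$}{L(W)}}\label{s:structure}
\subsection{Dimension subgroups and lower central quotients}
Now $W$ is an arbitrary Coxeter group of finite rank, and $I\subset\ZZ W$ is the augmentation ideal.

\begin{theorem}\label{t:dimension}
For all $n\geq1$ we have $W\cap(1+I^n)=\gamma_n(W)$. Thus $L(W)$ is the Lie subalgebra of $\bigoplus_nI^n/I^{n+1}$ generated by the classes of the $g_i-1$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:reduction}, we may assume that $W$ is dyadic. Then Theorem \ref{t:admissible} and Proposition \ref{p:injective} for $s=1$ show that $g-1\in F_1^n$ implies $g\in\Gamma_1^n=\gamma_n$.
\end{proof}

Recall the series $\Phi_s$ from \eqref{eq:Phi}. Let $\Psi_s$ be defined by the same recursion, with $W(q)$ in place of $C_W$.

\begin{theorem}\label{t:main}
For every Coxeter group $W$ of finite rank,
\begin{align*}
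\sum_{n\geq1}\dim_{\FF_2}\big(\gamma_n(W)/\gamma_{n+1}(W)\big)\,q^n&=\Phi_1(W^\dy),\\
\sum_{n\geq1}\dim_{\FF_2}\big(I^n/I^{n+1}\big)\,q^n&=\Psi_1(W^\dy)-\frac1{1-q}.
\end{align*}
In particular, the second series is a rational function.
\end{theorem}
\begin{proof}
We may assume that $W$ is dyadic, hence admissible. Suppose that series $H_s(W)$, $s=1,2,4,\dots$, satisfy
\begin{equation}\label{eq:recursion}
H_s(W)-q^sH_s(W')=H_{2s}(W)-q^{2s}H_{2s}(W'),\qquad W'=W_{>s},
\end{equation}
and converge coefficientwise to $H_\infty(W)$ as $s\to\infty$. If all finite labels are $\leq2s$, then $(1-q^u)H_u(W)$ is the same for $u=s,2s,4s,\dots$, so $H_s(W)=H_\infty(W)/(1-q^s)$. Thus $H_s$ is given by \eqref{eq:Phi} with $H_\infty(W)$ in place of $C_W$.

For the second formula take $H_s(W)=\sum_n\dim(\gr_s^nR)\,q^n$. Identity \eqref{eq:recursion} follows from \eqref{eq:ringseq}, and $H_\infty(W)=W(q)$ by Proposition \ref{p:nil}. It remains to note that $F_1^n\ZZ W=2^n\ZZ\oplus I^n$ for $n\geq1$.

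For the first formula take
$$H_s(W)=\sum_n\dim(\gr_s^nW)\,q^n-\frac1{1-q^s}\sum_{k<s}z_k\,(q^{2k}-q^{k+s}).$$
Then $H_1(W)$ is the required series, and $H_\infty(W)=\sum(z_n-z_{n/2})q^n=C_W$ by Lemma \ref{l:basic}(3) and Proposition \ref{p:nil}. Let us check \eqref{eq:recursion}. The kernel of $W\to W'$ lies in $D_{2s}$, so $W$ and $W'$ have the same numbers $z_k$ for $k<2s$. Hence for $u\in\{s,2s\}$ the coefficient of $q^n$ in $H_u(W)-q^uH_u(W')$ equals
$$\begin{cases}
(z_n-z_{n-u})-(z_{n/2}-z_{n-u})=c_n(W),&n<2u;\\
\dim\gr_u^nW-\dim\gr_u^{n-u}W',&n\geq2u.
\end{cases}$$
For $n<2s$ the two coefficients agree. For $n\geq4s$ they agree by \eqref{eq:groupseq}. For $2s<n<4s$, the sequence \eqref{eq:groupseq} for the pair $s<n/2$ gives
$$\dim\gr_s^nW-\dim\gr_s^{n-s}W'=z_n-z_{n/2}=c_n(W).$$
For $n=2s$ the same equality holds by Lemma \ref{l:basic}(3).
\end{proof}

The operation $h\colon L_n(W)\to L_{n+1}(W)$, $n\geq2$, of \cite[Theorem 3.5]{vv} is the map $P$ for $s=1$.

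\begin{theorem}\label{t:h}
Let $W^{(k)}$ be obtained from $W^\dy$ by replacing each finite label $m$ with $\max(m/2^k,2)$. For $n\geq2$, the kernel of $h^k\colon L_n(W)\to L_{n+k}(W)$ equals the kernel of $L_n(W)\to L_n(W^{(k)})$. Hence $h^k(L_n(W))\cong L_n(W^{(k)})$.
\end{theorem}
\begin{proof}
We have $\iota h=t\iota$, so the case $k=1$ follows from Propositions \ref{p:t}(1) and \ref{p:injective}. The general case follows by induction, since $h$ is natural.
\end{proof}

\subsection{The crystallographic and right-angled cases}
The next statement covers all groups with labels in $\{2,3,4,6,\infty\}$, that is, the Weyl groups of all Kac--Moody algebras.

\begin{corollary}\label{c:crystallographic}
Suppose that no finite label of $W$ is divisible by $8$. Let $W'$ be the right-angled group obtained from $W^\dy$ by replacing each label $4$ with $2$. Then
$$\dim L_n(W)=c_n(W^\dy)+c_{n-1}(W')+c_{n-2}(W^\dy)+c_{n-3}(W')+\cdots,$$
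where the sum runs over positive indices.
\end{corollary}
\begin{proof}
By \eqref{eq:Phi}, $\Phi_1(W^\dy)=(C_{W^\dy}+qC_{W'})/(1-q^2)$.
\end{proof}

Let $W$ be right-angled of rank $m$, and let $\K$ be the flag complex of its spherical subsets. Vylegzhanin and Veryovkin define a graded Lie algebra $N_\K$ and a surjection $\psi\colon N_\K[t]\to\bigoplus_{n\geq2}L_n(W)$, where $\deg t=1$ \cite[Theorem 4.3]{vv}. By \cite[Proposition 6.3]{vv}, the numbers $n_k=\dim(N_\K)_k$ satisfy
$$\prod_{k\geq2}(1-q^k)^{n_k}=\sum_{J\subset S}(1-\chi(\K_J))\,q^{|J|},$$
where $\K_J$ is the full subcomplex on $J$.

\begin{corollary}\label{c:vv}
The map $\psi$ is an isomorphism, as predicted in \cite[Conjecture 4.4]{vv}.
\end{corollary}
\begin{proof}
The last sum equals $\sum_{T\in\K}(-q)^{|T|}(1+q)^{m-|T|}$, which is $(1+q)^m/W(q)$ by \eqref{eq:steinberg}. So $C_W=m(q-q^2)+\sum n_kq^k$. As $\Phi_1(W)=C_W/(1-q)$, we get $\dim L_k(W)=n_2+\dots+n_k=\dim(N_\K[t])_k$ for $k\geq2$.
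\end{proof}

\subsection{Examples}
Below $W_{abc}$ is the Coxeter group of rank $3$ with labels $a,b,c$, and $C_{abc}$ is its series \eqref{eq:c}.

\begin{example}
Let $W$ be dihedral with label $m=2^k$. Then $C_W=2q-q^2-q^m$. For $m=2,4,8$ the recursion gives $2q$, $2q+q^2$ and $2q+q^2+q^3$, as expected for groups of maximal class.
\end{example}

\begin{example}
For the hyperbolic triangle group $W_{444}$, formula \eqref{eq:steinberg} gives
$$W_{444}(q)=\frac{(1+q)^2(1+q^2)}{1-q-q^2-q^3+q^4},\qquad C_{444}=3q+2q^3+3q^5+3q^6+6q^7+9q^8+\cdots.$$
Also $C_{222}=3q-3q^2$. By Corollary \ref{c:crystallographic}, the dimensions of $L_1,\dots,L_8$ are
$$3,\ 3,\ 2,\ 3,\ 5,\ 6,\ 11,\ 15.$$
\end{example}

\begin{example}
The hyperbolic triangle group $W_{248}$ has two critical numbers, and
$$\Phi_1(W_{248})=\frac{C_{248}-q^4C_{244}}{1-q^4}+\frac{q^2(C_{244}-C_{224})}{1-q^2}+q\,\Phi_1(W_{224}).$$
Here $C_{244}=3q-q^2+q^3-q^4$, $C_{224}=3q-2q^2-q^4$ and $\Phi_1(W_{224})=3q+q^2$. The remaining series is found from
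$$\frac{W_{244}(q)}{W_{248}(q)}=1-\frac{q^4}{(1-q)(1-q^3)(1+q^4)},$$
which gives $C_{248}-C_{244}=q^4+q^5+q^6+2q^7+q^8+2q^9+3q^{10}+\cdots$. So the dimensions of $L_1,\dots,L_{10}$ are
$$3,\ 2,\ 2,\ 1,\ 2,\ 2,\ 3,\ 3,\ 4,\ 5.$$
By Lemma \ref{l:reduction}, the answer does not change if the three labels are multiplied by arbitrary odd numbers.
\end{example}

\end{document}
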